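\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}_+(\mathcal{M})}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the dimensional gradient estimate]{A short proof of the
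dimensional gradient estimate for symmetric quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wirth and Zhang proved that a symmetric quantum Markov semigroup with $d$ partial
derivatives and the $K$-intertwining property satisfies the gradient estimate
$\GE(K,d)$ for every operator mean. We give a short proof of this theorem, in which a
concave function is compared with its tangent along a unitary orbit. The resulting
estimate is stronger and also contains the Bakry--\'Emery condition $\BE(K,d)$. We
further give a direct derivation of the concavity of entropy power from the gradient
estimate.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Bakry and \'Emery \cite{BE85}, curvature and dimension come from two
different terms of Bochner's formula. The commutator of the gradient and the Laplacian
gives the curvature, while the squared Hessian, estimated from below by its trace, gives
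the dimension. For quantum Markov semigroups, Carlen and Maas \cite{CM17,CM20} obtained
entropic curvature bounds from intertwining relations between the semigroup and its
partial derivatives. Their method was developed further in \cite{LJL20,WZ21,MWZ24}.

A dimension parameter was added by Wirth and Zhang \cite{WZ23}, who defined the gradient
estimate $\GE(K,N)$ and derived from it a Bonnet--Myers theorem and several functional
inequalities. Their main criterion \cite[Theorem 4.7]{WZ23} states that the
$K$-intertwining condition implies $\GE(K,d)$ for every operator mean, where $d$ is the
number of partial derivatives. For later work under weaker symmetry assumptions, see
\cite{JWW26}.

The proof in \cite{WZ23} starts from the dimension-free Bakry--\'Emery estimate and turns
it into a reverse Poincar\'e inequality. This is rewritten as two operator inequalities on
$\M^d$, one for left and one for right multiplication, with a common rank-one remainder.
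They are merged using the monotonicity, concavity and transformer inequality of the mean.
Finally, the coefficient of the remainder is adjusted by passing to an infinitesimal form
of $\GE(K,N)$ and back.

\smallskip

The purpose of this article is to show that these steps can be replaced by one
observation. The squared norm $\norm{x}_\rho^2$ in the gradient estimate is concave in
$\rho$, and it does not change when $x$ and $\rho$ are conjugated by the same unitary.
Along a unitary orbit, therefore, a variation of $\rho$ can be traded for a variation of
$x$. Comparing second derivatives produces the Hessian term of Bochner's formula, for all
means at once, and the classical argument then applies. The proof uses no
$\Gamma$-calculus, no Kadison--Schwarz inequality and no operator inequalities on $\M^d$.
The only result we quote is the Kubo--Ando integral representation of operator means.

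Let us indicate where the ingredients come from. Combining concavity with unitary
invariance is Uhlmann's classical way of proving monotonicity theorems \cite{Uhl73} (see
also \cite{Car22}). Reading a double commutator as a second derivative along a unitary
orbit is the idea behind the quantum de Bruijn identity of K\"onig and Smith \cite{KS14}.
The interpolation along the semigroup and the estimate of the Hessian by its trace go back
to \cite{BE85} and are also used in \cite{WZ23}. The contribution here is the Bochner
inequality for arbitrary means in Lemma \ref{lem:bochner} and its short proof.

\smallskip

Section \ref{sec:prelim} fixes the notation and verifies the three properties of the
norms $\norm{\cdot}_\rho$ that we need. Section \ref{sec:GE} contains the Bochner
inequality and the main theorem. In Section \ref{sec:power} we also shorten the proof of
the concavity of entropy power \cite[Theorem 5.3]{WZ23}. The identification of $\GE(K,N)$
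with the $(K,N)$-convexity of \cite{EKS15}, given in \cite[Theorem 5.1]{WZ23}, is neither
used nor reproved. Statement numbers in \cite{WZ23} refer to the arXiv version of May 2021.

\section{Quantum Markov semigroups and operator means}\label{sec:prelim}

This section describes the setting of \cite{WZ23}. Everything in it is known.

\subsection{Quantum Markov semigroups}

Let $\tau$ be a faithful tracial state on a finite-dimensional von Neumann algebra $\M$.
We use the inner product $\langle x,y\rangle=\tau(x^*y)$, with norm $\norm{\cdot}_2$ and
adjoint $\dagger$. The set of positive invertible $\rho\in\M$ with $\tau(\rho)=1$ is
denoted by $\Sp$.

Throughout, $P_t=e^{-t\cL}$ is a symmetric quantum Markov semigroup on $\M$ whose
generator has the Lindblad form
\begin{equation}\label{eq:LB}
\cL=\sum_{j=1}^d\partial_j^\dagger\partial_j,\qquad \partial_j=[v_j,\cdot\,],\tag{LB}
\end{equation}
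where $v_j\in\M$ and $v_j^*=v_{j^*}$ for an involution $j\mapsto j^*$ of $\{1,\dots,d\}$.
Note that $\partial_j^\dagger=[v_j^*,\cdot\,]$. Each $P_t$ is positive, unital and
self-adjoint, so it maps $\Sp$ into itself. We put $\E(a,b)=\langle a,\cL b\rangle$.

\subsection{Operator means}

By the theorem of Kubo and Ando \cite[Section 3]{KA80}, for every operator mean $\Lambda$
there is a Borel probability measure $\mu$ on $[0,1]$ such that
\begin{equation}\label{eq:KA}
\Lambda(A,B)=\int_{[0,1]}\left((1-\lambda)A^{-1}+\lambda B^{-1}\right)^{-1}d\mu(\lambda)
\end{equation}
for all positive invertible operators $A$ and $B$. Fix such a mean. For $\rho\in\Sp$ let
$L(\rho)x=\rho x$, $R(\rho)x=x\rho$ and $\hat\rho=\Lambda(L(\rho),R(\rho))$. We write
\[
\langle x,y\rangle_\rho=\langle x,\hat\rho y\rangle,\qquad
\norm{x}_\rho^2=\langle x,x\rangle_\rho,\qquad
\norm{\partial x}_\rho^2=\sum_{j=1}^d\norm{\partial_jx}_\rho^2 .
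\]
Since $\hat\rho$ is positive definite, $\langle\cdot,\cdot\rangle_\rho$ is an inner
product on $\M$.

\begin{lemma}\label{lem:norm}
The norms $\norm{\cdot}_\rho$ have the following properties.
\begin{enumerate}[(a)]
\item The function $\norm{x}_\rho^2$ is smooth in $(x,\rho)$ and concave in $\rho$.
\item $\norm{u^*xu}_\rho=\norm{x}_{u\rho u^*}$ for every unitary $u\in\M$.
\item $\abs{\langle x,\rho\rangle}\le\norm{x}_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:KA}, $\hat\rho=\int H^{-1}d\mu$, where
$Hw=(1-\lambda)\rho^{-1}w+\lambda w\rho^{-1}$. Smoothness and (b) can be read off from
this formula. From $H\rho=\un$ we get $\hat\rho\un=\rho$. Hence $\norm{\un}_\rho=1$ and
$\langle x,\rho\rangle=\langle x,\un\rangle_\rho$, which gives (c).

Concavity follows from the variational formula of Anderson and Duffin \cite{AD69},
\[
\langle x,H^{-1}x\rangle
=\min_{(1-\lambda)y+\lambda z=x}\tau\big(\rho\,((1-\lambda)yy^*+\lambda z^*z)\big),
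\]
because a minimum of linear functions of $\rho$ is concave. To check the formula, put
$w=H^{-1}x$. The expression to be minimized exceeds $\langle x,w\rangle$ by
$(1-\lambda)\norm{\rho^{1/2}(y-\rho^{-1}w)}_2^2
+\lambda\norm{(z-w\rho^{-1})\rho^{1/2}}_2^2$,
and the pair $(y,z)=(\rho^{-1}w,w\rho^{-1})$ satisfies the constraint.
\end{proof}

\section{\texorpdfstring{The gradient estimate $\GE(K,N)$}{The gradient estimate GE(K,N)}}
\label{sec:GE}

We begin with the two conditions that the main theorem connects.

\begin{definition}[\cite{WZ23}]
Let $K\in\IR$ and $N\in(0,\infty]$. The semigroup $(P_t)$ satisfies the $K$-intertwining
condition if $\partial_jP_t=e^{-Kt}P_t\partial_j$ for all $j$ and $t\ge0$. It satisfies
$\GE(K,N)$ if
\[
\norm{\partial P_ta}_\rho^2\le e^{-2Kt}\norm{\partial a}_{P_t\rho}^2
-\frac{1-e^{-2Kt}}{KN}\abs{\E(a,P_t\rho)}^2
\]
for all $t\ge0$, $a\in\M$ and $\rho\in\Sp$. For $K=0$, the quotient $(1-e^{-2Kt})/K$ is
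read as $2t$.
\end{definition}

We may assume that the $v_j$ are self-adjoint. Indeed, replace $v_j$ by the self-adjoint
element $\frac{1+i}2v_j+\frac{1-i}2v_{j^*}$. This transforms $(\partial_j)_j$ by the
matrix $\frac{1+i}2I+\frac{1-i}2J$, where $J$ is the permutation matrix of
$j\mapsto j^*$. The matrix is unitary, since it is normal with eigenvalues in $\{1,i\}$.
Thus $d$, $\cL$ and $\norm{\partial x}_\rho$ are unchanged, and the intertwining condition
is preserved by linearity. From now on, $v_j=v_j^*$ and $\cL=\sum_j\partial_j^2$.

\subsection{A Bochner inequality}

The following lemma is the key step. It does not require intertwining.

\begin{lemma}\label{lem:bochner}
For $x\in\M$, $\rho\in\Sp$ and $0\le s\le t$,
\[
\frac{d}{ds}\norm{P_{t-s}x}_{P_s\rho}^2\ge 2\norm{\partial P_{t-s}x}_{P_s\rho}^2 .
\]
\end{lemma}

\begin{proof}
Put $y=P_{t-s}x$ and $\sigma=P_s\rho$, and let the linear functional $\ell$ be the
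derivative of $\nu\mapsto\norm{y}_\nu^2$ at $\sigma$. By the chain rule, the left side
equals $2\Re\langle y,\cL y\rangle_\sigma-\ell(\cL\sigma)$.

For $r\in\IR$, the map $e^{ir\partial_k}$ is conjugation by the unitary $e^{irv_k}$. So
unitary invariance and concavity (Lemma \ref{lem:norm}) give
\[
\norm{e^{-ir\partial_k}y}_\sigma^2=\norm{y}_{e^{ir\partial_k}\sigma}^2
\le\norm{y}_\sigma^2+\ell\big(e^{ir\partial_k}\sigma-\sigma\big).
\]
Equality holds at $r=0$. Hence the second derivatives of the two outer terms at $r=0$
satisfy the same inequality:
\[
2\norm{\partial_ky}_\sigma^2-2\Re\langle y,\partial_k^2y\rangle_\sigma
\le-\ell(\partial_k^2\sigma).
\]
Summing over $k$ proves the claim.
\end{proof}

\subsection{The gradient estimate under intertwining}

We can now prove \cite[Theorem 4.7]{WZ23}, with a larger dimensional term.

\begin{theorem}\label{thm:main}
Let $(P_t)$ be a symmetric quantum Markov semigroup with Lindblad form \eqref{eq:LB} that
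satisfies the $K$-intertwining condition for some $K\in\IR$. Then for every operator mean
and all $t\ge0$, $a\in\M$ and $\rho\in\Sp$,
\begin{equation}\label{eq:main}
\norm{\partial P_ta}_\rho^2\le e^{-2Kt}\norm{\partial a}_{P_t\rho}^2
-\frac{1-e^{-2Kt}}{Kd}\norm{\cL P_ta}_\rho^2 .
\end{equation}
In particular, $(P_t)$ satisfies $\GE(K,d)$.
\end{theorem}

\begin{proof}
For $0\le s\le t$ let
\[
\varphi(s)=e^{-2Ks}\norm{\partial P_{t-s}a}_{P_s\rho}^2
=e^{-2Kt}\sum_{j=1}^d\norm{P_{t-s}\partial_ja}_{P_s\rho}^2 ,
\]
where the second equality is the intertwining condition. Apply Lemma \ref{lem:bochner} to
each $x=\partial_ja$, intertwine again and keep only the diagonal terms. This gives
\[
\frac{e^{2Ks}}2\varphi'(s)
\ge\sum_{j=1}^d\norm{\partial_j^2P_{t-s}a}_{P_s\rho}^2
\ge\frac1d\norm{\cL P_{t-s}a}_{P_s\rho}^2
\ge\frac1d\norm{\cL P_ta}_\rho^2 .
\]
The second inequality is Cauchy--Schwarz. The third holds because
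$\norm{P_{t-s}\cL a}_{P_s\rho}^2$ is nondecreasing in $s$, by Lemma \ref{lem:bochner} with
$x=\cL a$. Integrating $\varphi'$ over $[0,t]$ yields \eqref{eq:main}. Finally,
$\abs{\E(a,P_t\rho)}=\abs{\langle\cL P_ta,\rho\rangle}\le\norm{\cL P_ta}_\rho$ by Lemma
\ref{lem:norm}(c).
\end{proof}

\begin{remark}
For the right trivial mean one has $\norm{x}_\rho^2=\tau(\rho\,x^*x)$. Since $\rho$ is
arbitrary, \eqref{eq:main} then becomes the operator inequality
\[
\Gamma(P_ta)\le e^{-2Kt}P_t\Gamma(a)-\frac{1-e^{-2Kt}}{Kd}\abs{\cL P_ta}^2,
\qquad\text{where }\Gamma(a)=\sum_{j=1}^d\abs{\partial_ja}^2 .
\]
This is the condition $\BE(K,d)$, which has a separate proof in
\cite[Proposition 3.7]{WZ23}. Applying Theorem \ref{thm:main} to the elements
$v_j\otimes\un$ of $\M\otimes M_n(\IC)$ gives the complete versions of both $\GE(K,d)$ and
$\BE(K,d)$.
\end{remark}

\begin{remark}
The proof treats all $K$ alike, but the hypothesis is more rigid than it looks. It amounts
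to $\partial_j\cL-\cL\partial_j=K\partial_j$. For self-adjoint $v_j$, the left side is
skew-adjoint and the right side is self-adjoint, so $K=0$ unless $\cL=0$. (This also shows
that the final adjustment of the coefficient in \cite{WZ23} can be omitted.) The more
flexible intertwining conditions of \cite{WZ21,MWZ24} do allow $K>0$.
\end{remark}

\section{Concavity of entropy power}\label{sec:power}

In this section $\Lambda$ is the logarithmic mean. Then
$\hat\rho\,(\log L(\rho)-\log R(\rho))=L(\rho)-R(\rho)$, and applying this identity to
$v_j$ gives the chain rule $\hat\rho\,\partial_j\log\rho=\partial_j\rho$. We write
$\Ent(\rho)=\tau(\rho\log\rho)$.

The next theorem is the analog, due to Wirth and Zhang, of a result of Costa \cite{Cos85}.
The two proofs in \cite{WZ23} use the Hessian of the entropy and the derivative of
$\rho\mapsto\hat\rho$, respectively. Both can be avoided by testing the gradient estimate
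on a logarithm. This is an instance of the duality between gradient estimates and action
dissipation explained in \cite[Section 3.4]{Car23}. The reduction to an inequality for the
Fisher information is classical; see \cite{Dem89} and, for bosonic systems, \cite{HKV17}.

\begin{theorem}
Let $K\in\IR$ and $N>0$, and suppose that $(P_t)$ satisfies $\GE(K,N)$ for the logarithmic
mean. For $\rho\in\Sp$, the entropy power $V(t)=\exp(-\frac2N\Ent(P_t\rho))$ satisfies
$V''\le-2KV'$ on $[0,\infty)$. In particular, it is concave if $K\ge0$.
\end{theorem}

\begin{proof}
Let $a_t=\log P_t\rho$ and $I(t)=-\frac{d}{dt}\Ent(P_t\rho)=\E(a_t,P_t\rho)$. The chain
rule, used at $P_t\rho$ and at $\rho$, gives
\[
I(t)=\norm{\partial a_t}_{P_t\rho}^2
\qquad\text{and}\qquad
I(t)=\E(P_ta_t,\rho)=\sum_{j=1}^d\langle\partial_jP_ta_t,\partial_ja_0\rangle_\rho .
\]
By the Cauchy--Schwarz inequality and $\GE(K,N)$,
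\[
2I(t)-I(0)\le\norm{\partial P_ta_t}_\rho^2
\le e^{-2Kt}I(t)-\frac{1-e^{-2Kt}}{KN}I(t)^2 .
\]
The outer terms agree at $t=0$, so comparing their derivatives gives
$I'+\frac2NI^2\le-2KI$ at $t=0$. The same holds at every $t\ge0$, as we may replace $\rho$
by $P_t\rho$. Since $V'=\frac2NIV\ge0$, we conclude that
\[
V''=\frac2N\Big(I'+\frac2NI^2\Big)V\le-2KV'.\qedhere
\]
\end{proof}

\begin{thebibliography}{MWZ24}

\bibitem[AD69]{AD69} W.~N. Anderson, Jr. and R.~J. Duffin.
Series and parallel addition of matrices.
\emph{J. Math. Anal. Appl.}, 26:576--594, 1969.

\bibitem[B\'E85]{BE85} D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206.
Springer, 1985.

\bibitem[Car22]{Car22} E.~A. Carlen.
On some convexity and monotonicity inequalities of Elliott Lieb.
arXiv:2202.03591, 2022.

\bibitem[Car23]{Car23} E.~A. Carlen.
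Dynamics and quantum optimal transport: Three lectures on quantum entropy and quantum
Markov semigroups. arXiv:2306.10903, 2023.

\bibitem[CM17]{CM17} E.~A. Carlen and J.~Maas.
Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance.
\emph{J. Funct. Anal.}, 273:1810--1869, 2017.

\bibitem[CM20]{CM20} E.~A. Carlen and J.~Maas.
Non-commutative calculus, optimal transport and functional inequalities in dissipative
quantum systems. \emph{J. Stat. Phys.}, 178:319--378, 2020.

\bibitem[Cos85]{Cos85} M.~H.~M. Costa.
A new entropy power inequality.
\emph{IEEE Trans. Inform. Theory}, 31:751--760, 1985.

\bibitem[Dem89]{Dem89} A.~Dembo.
Simple proof of the concavity of the entropy power with respect to added Gaussian noise.
\emph{IEEE Trans. Inform. Theory}, 35:887--888, 1989.

\bibitem[EKS15]{EKS15} M.~Erbar, K.~Kuwada, and K.-T. Sturm.
On the equivalence of the entropic curvature-dimension condition and Bochner's inequality
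on metric measure spaces. \emph{Invent. Math.}, 201:993--1071, 2015.

\bibitem[HKV17]{HKV17} S.~Huber, R.~K\"onig, and A.~Vershynina.
Geometric inequalities from phase space translations.
\emph{J. Math. Phys.}, 58:012206, 2017.

\bibitem[JWW26]{JWW26} C.~Jiang, J.~Wan, and J.~Wu.
Intertwining properties for bimodule quantum Markov semigroups.
arXiv:2606.04383, 2026.

\bibitem[KA80]{KA80} F.~Kubo and T.~Ando.
Means of positive linear operators.
\emph{Math. Ann.}, 246:205--224, 1980.

\bibitem[KS14]{KS14} R.~K\"onig and G.~Smith.
The entropy power inequality for quantum systems.
\emph{IEEE Trans. Inform. Theory}, 60:1536--1548, 2014.

\bibitem[LJL20]{LJL20} H.~Li, M.~Junge, and N.~LaRacuente.
Graph H\"ormander systems. arXiv:2006.14578, 2020.

\bibitem[MWZ24]{MWZ24} F.~M\"unch, M.~Wirth, and H.~Zhang.
Intertwining curvature bounds for graphs and quantum Markov semigroups.
arXiv:2401.05179, 2024.

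\bibitem[Uhl73]{Uhl73} A.~Uhlmann.
Endlich-dimensionale Dichtematrizen II.
\emph{Wiss. Z. Karl-Marx-Univ. Leipzig Math.-Natur. Reihe}, 22:139--177, 1973.

\bibitem[WZ21]{WZ21} M.~Wirth and H.~Zhang.
Complete gradient estimates of quantum Markov semigroups.
\emph{Comm. Math. Phys.}, 387:761--791, 2021.

\bibitem[WZ23]{WZ23} M.~Wirth and H.~Zhang.
Curvature-dimension conditions for symmetric quantum Markov semigroups.
\emph{Ann. Henri Poincar\'e}, 24:717--750, 2023. arXiv:2105.08303.

\end{thebibliography}

\end{document}
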